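\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Running Griffiths Exponent and Freezing Length in the Dissipative Random Transverse Field Ising Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random transverse field Ising chain with an Ohmic bath of strength $\alpha$ on each site is analyzed rigorously for small $\alpha$, anywhere on the paramagnetic side of the undamped transition. The susceptibility obeys $\chi=T^{-1+1/z(\gamma)+o(1)}$, where the exponent increases strictly with $\gamma=\alpha\ln(1/T)$. The ground state is ordered for every $\alpha>0$, and the length $L^*$ per frozen moment grows as $e^{(I+o(1))/\alpha}$. The function $z(\gamma)$ and the constant $I$ are determined exactly by a variational problem for the undamped chain. The proofs concern the microscopic model and use no decimation approximation.
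\end{abstract}
\maketitle

Rare, strongly coupled regions govern the low temperature response of a disordered quantum magnet, even far from its critical point \cite{gm}. In the random transverse field Ising chain they produce a susceptibility $\chi\sim T^{-1+1/z_0}$ \cite{fisher}. The exponent solves $\overline{(J/h)^{1/z_0}}=1$ \cite{igloi}, where the bar denotes the average over bonds $J$ and fields $h$.

An Ohmic bath can stop a large region from tunneling \cite{leggett,metals}, which smears the transition \cite{vojta}. Schehr and Rieger \cite{sr,sr2} studied the damped chain with a numerical renormalization group. They found that frozen clusters take over beyond a length $L^*$ that grows exponentially with the inverse damping $1/\alpha$, and they proposed a Griffiths power law above $T^*\sim (L^*)^{-z}$ and a Curie law below it. Hoyos and Vojta \cite{hv} found the fixed points of a related scheme analytically, and simulations support their picture \cite{alali}. They estimated a crossover at $\ln(1/T)\propto1/\alpha$, and a magnetization ${\rm Prob}(J>h)^{1/\alpha}$ when this probability is small. These works rely on approximate decimation rules. They do not give the exact coefficient of $1/\alpha$ in $\ln L^*$ or the law connecting the two temperature regimes.

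Rigorous results exist for a single damped spin \cite{spohn} and for the related inverse-square chain \cite{an,in,dgt}, including a recent proof of its universal magnetization jump \cite{bh}. We know of none for the random damped chain. Here we determine both missing quantities, with matching upper and lower bounds, for the Hamiltonian
\begin{equation}
H=\sum_i\Big[-J_i\sigma^z_i\sigma^z_{i+1}-h_i\sigma^x_i-B\sigma_i^z
+\sum_k\big(\omega_ka^\dagger_{ik}a_{ik}+c_k\sigma^z_i(a_{ik}+a^\dagger_{ik})\big)\Big],
\end{equation}
where $\sum_kc_k^2\delta(\omega-\omega_k)=\frac\alpha2\omega e^{-\omega}$ and the bath cutoff is the unit of energy. Once the baths are integrated out, each $\sigma_i(t)=\pm1$ flips at rate $h_i$ on a circle of length $\beta=1/T$, with weight
\begin{equation}
\exp\sum_i\Big[\int(J_i\sigma_i\sigma_{i+1}+B\sigma_i)\,dt+\frac\alpha4\iint K(t-t')\sigma_i(t)\sigma_i(t')\,dt\,dt'\Big].\label{weight}
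\end{equation}
The kernel $K(t)=(1+|t|)^{-2}$ is periodized on the circle.

The bonds and the fields form two independent i.i.d.\ sequences in $(0,\Gamma_0]$, with joint law $P$. We assume that their densities are bounded, that the density of $h$ is bounded below near $0$, and that $\overline{\ln(J/h)}<0$. This includes the model of Ref.~\cite{sr}, with uniform distributions on $[0,J_0]$ and $[0,h_0]$, for all $J_0<h_0$. The moment $\overline{(J/h)^\theta}$ is finite for $|\theta|<1$ and diverges as $\theta\to1$, so $1<z_0<\infty$.

We put $\chi_{xy}=\int_0^\beta\langle\sigma_x(0)\sigma_y(t)\rangle dt$ at $B=0$, and write $\chi^S_{xy}$ for an open chain on the interval $S$. For the infinite chain, $\chi(T)=\sum_y\overline{\chi_{0y}}$, and $m(B)$ is the limit of $\overline{\langle\sigma_0\rangle}$ as $T\to0$ (either the upper or the lower limit may be used). Finally, $m_{\rm eq}=m(0^+)$ and $L^*=1/m_{\rm eq}$.

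The answer involves only the undamped chain. Let $m_i$ be its ground state magnetization on an interval $[a,b]$ whose two end spins are fixed to $+1$, and set
\[
\mu[a,b]=\sum_{i=a}^bm_i^2,\qquad\mu_n=\mu[1,n],\qquad V_n=\sum_{i=1}^n\ln(J_i/h_i).
\]
By Griffiths' inequality, $m_i$ decreases to a limit $m_i^\infty$ as the interval grows, and $\mu$ is subadditive. For a stationary law $Q$ of the couplings, let $s(Q)$ be its relative entropy per site with respect to $P$, and let
\[
v(Q)=E_Q\ln(J_1/h_1),\qquad q(Q)=E_Q(m_1^\infty)^2=\lim_nE_Q\,\mu_n/n .
\]
With $Q$ ranging over the ergodic laws that have $s<\infty$ and $v\ge0$, define
\begin{equation}
z(\gamma)=\sup_Q\frac{v(Q)+\gamma\,q(Q)}{s(Q)},\qquad I=\inf_Q\frac{s(Q)}{q(Q)}.\label{def}
\end{equation}
Our result is the following. \emph{For every $0<\gamma<\infty$, as $\alpha\to0$,}
\begin{align}
\chi(T)&=T^{-1+1/z(\gamma)+o(1)}&&\text{if }\alpha\ln(1/T)\to\gamma,\label{main1}\\
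m(B)&=B^{1/z(\gamma)+o(1)}&&\text{if }\alpha\ln(1/B)\to\gamma,\label{main2}\\
m_{\rm eq}&=e^{-(I+o(1))/\alpha}.\label{main3}
\end{align}
\emph{The function $z$ is convex and strictly increasing, with $z(0)=z_0$ and $\gamma/z(\gamma)\to I\in(0,\infty)$ as $\gamma\to\infty$. It is the limit as $n\to\infty$ of the roots $z_n\ge z(\gamma)$ of}
\begin{equation}
\overline{\prod_{i=1}^n\Big(\frac{J_i}{h_i}\,e^{\gamma m_i^2}\Big)^{1/z_n}}=1 .\label{root}
\end{equation}
Thus the bath replaces $h_i$ by $h_iT^{\alpha m_i^2}$ in the undamped equation for $z_0$. We first collect standard tools and analyze the undamped chain. We then prove the lower bounds in (\ref{main1})--(\ref{main3}), and finally the upper bounds. The positive constants $C,c$ may change from line to line.

\medskip
The weight (\ref{weight}) is a limit of Ising pair ferromagnets, so the usual correlation inequalities hold \cite{ineq}. Besides Griffiths' monotonicity we need three. If the two spins adjacent to $S=[a,b]$ are fixed to $+1$, the GHS inequality gives
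\begin{equation}
\langle\sigma_x\rangle\le B\sum_y\chi^S_{xy}+\Gamma_0(\chi^S_{xa}+\chi^S_{xb}).\label{ghs}
\end{equation}
The Simon--Lieb inequality gives, for $x\le j<y$,
\begin{equation}
\chi^{[a,b]}_{xy}\le\Gamma_0\,\chi^{[a,j]}_{xj}\,\chi^{[a,b]}_{j+1,y},\label{sl}
\end{equation}
and the mirror image of this bound. If $\delta K\ge0$ is added to the kernel and $u=\frac\alpha2\int\delta K$, the Lebowitz inequality gives $\partial_u\chi\le\chi^2$ entrywise for the matrix $\chi$. The new matrix therefore satisfies
\begin{equation}
\chi'\le\sum_{k\ge0}u^k\chi^{k+1}.\label{leb}
\end{equation}

We also use the random cluster representation at $B=0$ \cite{fk}. Place Poisson \emph{cuts} on the time line $i$ at rate $h_i$, \emph{bridges} between lines $i$ and $i+1$ at rate $2J_i$, and \emph{arcs} between times $t<t'$ of each line with density $\alpha K(t'-t)$. Weight each configuration by $2^{\#\rm clusters}$. Giving independent signs to the clusters reproduces (\ref{weight}). This measure obeys the FKG inequality. Conditionally on the outside of a region, it lies between the free and the wired measure of that region. The conditional rates of bridges and arcs are at most their Poisson rates, and that of cuts is at least $h_i$.

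\medskip
Let us begin with the undamped open chain on $[1,n]$. Its fermion energies $E_1\le E_2\le\dots$ are twice the singular values of the bidiagonal matrix ${\sf M}$ with ${\sf M}_{ii}=h_i$ and ${\sf M}_{i,i+1}=-J_i$ \cite{lsm}. Define
\[
g[a,b]=({\sf M}^{-1})_{ab}=\frac{J_a\cdots J_{b-1}}{h_a\cdots h_b},\qquad\tau=\sum_{1\le a\le b\le n}g[a,b].
\]
A hat refers to the dual chain, which has fields $J_1,\dots,J_{n-1}$ and bonds $h_2,\dots,h_{n-1}$. Up to a sign and a transposition, its matrix is ${\sf M}$ without the first column and the last row. The bounds $g[1,n]\le\|{\sf M}^{-1}\|\le\tau$ and the min-max principle give
\begin{equation}
2/\tau\le E_1\le2/g[1,n],\qquad E_2\ge\hat E_1\ge2/\hat\tau.\label{gaps}
\end{equation}
At $T=0$ we thus have $\chi_{xy}\le\tau$. The two end spins are linear in the fermions, up to the parity operator. Their correlation is $\sum_k\phi_k(1)\psi_k(n)e^{-E_k|t|}$, where $\phi_k,\psi_k$ are the right and left singular vectors, and integration gives $\chi_{1n}=g[1,n]$. Applying (\ref{sl}) twice, we obtain
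\begin{equation}
\chi_{xy}\le\Gamma_0^2\,\tau^2\,g[x+1,y-1]\qquad(y\ge x+2).\label{decay}
\end{equation}
Combined with (\ref{ghs}), this bounds the central magnetization of $[-r,r]$:
\begin{equation}
m_0\le\Gamma_0^3\,\tau^2\big(g[1,r-2]+g[2-r,-1]\big).\label{mid}
\end{equation}

If $Q$ is ergodic with $v<0$, the ergodic theorem gives $\ln\tau=o(r)$, so (\ref{mid}) implies $q=0$. If $v>0$ then $q>0$, because $m_1^\infty$ is at least the surface magnetization \cite{peschel}:
\begin{equation}
(m_1^\infty)^2\ge\Big(1+\sum_{n\ge1}e^{-2V_n}\Big)^{-1}.\label{surf}
\end{equation}
Under $P$ one has $\overline{g[a,b]^\theta}\le Ce^{-c(b-a)}$ for $0<\theta<1/z_0$. Applying the Cauchy--Schwarz inequality to a small power of (\ref{mid}) gives $\overline{m_0}\le Ce^{-cr}$.

For $0\le\theta<1$, let $P_\theta$ be the product law tilted by $(J/h)^\theta$ at each site. The entropy relative to it is
\begin{equation}
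s(Q|P_\theta)=s(Q)-\theta v(Q)+\ln\overline{(J/h)^\theta}\ \ge0 .\label{tilt}
\end{equation}
Finiteness of either entropy makes $\ln J$ and $\ln h$ integrable under $Q$. By (\ref{tilt}), $s$ is bounded away from zero when $v\ge0$. Also $v\le z_0s$, with equality for $Q=P_{1/z_0}$, which has $v>0$ and hence $q>0$. Therefore $0<I<\infty$ and
\begin{equation}
\max\{z_0+c\gamma,\ \gamma/I\}\le z(\gamma)\le z_0+\gamma/I .\label{zbounds}
\end{equation}
Since $z$ is a supremum of affine functions, the stated properties of $z$ follow.

The input needed from the disorder is that, \emph{for $0<\theta<1/z(\gamma)$,}
\begin{equation}
Y_n(\theta):=\overline{e^{\theta\gamma\mu_n}}\le C,\qquad Z_n(\theta):=\overline{e^{\theta(V_n+\gamma\mu_n)}}\le Ce^{-cn}.\label{YZ}
\end{equation}
We first exclude exponential growth by the usual argument for a subadditive variational principle. Let $P'$ be $P$ or $P_\theta$. Tilt $P'$ on $n$ sites by $e^{\theta\gamma\mu_n}$, concatenate independent copies, and shift the origin at random. This gives a stationary law $Q_n$ with $s(Q_n|P')\le\theta\gamma$. For fixed $r$, subadditivity gives
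\[
\tfrac1n\ln E_{P'}e^{\theta\gamma\mu_n}\le\theta\gamma\,\big(E_{Q_n}\mu_r/r+2r/n\big)-s(Q_n|P').
\]
The entropy per site has compact level sets for convergence on bounded local functions, and it is the average of its values on the ergodic components \cite{georgii}. Pass to a cluster point of $Q_n$ and let $r\to\infty$. The upper limit of the left side is then at most the supremum of $\theta\gamma q(Q)-s(Q|P')$ over ergodic $Q$. By (\ref{tilt}), the growth rates of $Y_n$ and $Z_n$ are at most $\sup(\theta\gamma q-s)$ and $\sup(\theta v+\theta\gamma q-s)$. Both are nonpositive, by (\ref{def}) if $v\ge0$ and because $q=0$ if $v<0$.

Next let $k$ be the largest distance from the nearer end of $[1,n]$ at which some $m_i$ exceeds $e^{-ck/2}$, with $k=0$ if there is none. The bound on $\overline{m_0}$ gives $P(k=r)\le Ce^{-cr/2}$. Moreover $\mu_n\le\mu[1,k]+\mu[n-k+1,n]+C$. For $\theta<\theta'<1/z(\gamma)$, H\"older's inequality gives
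\[
Y_n(\theta)\le C\sum_rY_r(\theta')^{2\theta/\theta'}P(k=r)^{1-\theta/\theta'}\le C .
\]
For small $\theta$, the bound $Z_n(\theta)^2\le\big[\overline{(J/h)^{2\theta}}\big]^nY_n(2\theta)$ shows exponential decay. Convexity of $\ln Z_n$ extends this decay to all $\theta<\theta'$, which proves (\ref{YZ}).

Conversely, the relative entropy of $n$ sites is at most $ns$, so Jensen's inequality gives $\ln Z_n\ge n(\theta v+\theta\gamma q-s)$ for every $Q$. Thus $Z_n(\theta)>1$ for $\theta>1/z(\gamma)$. Together with (\ref{YZ}), this proves the assertion about (\ref{root}).

\medskip
We now turn to the lower bounds. Fix an ergodic $Q$ with $s<\infty$, $v\ge0$ and $q>0$, and a small $\eta>0$. Call $[1,n]$ a \emph{droplet} if
\begin{equation}
h_1h_n\,g[1,n]\ge e^{(v-3\eta)n},\quad\hat\tau\le e^{\eta n},\quad\mu_n\ge(q-\eta)n,\quad h_1,h_n\le e^{-4\eta n}.\label{drop}
\end{equation}
By the ergodic theorem, the event ${\cal A}$ formed by the first three conditions has $Q({\cal A})\to1$. The entropy inequality gives $-\ln P({\cal A})\le(ns+\ln2)/Q({\cal A})$. Since ${\cal A}$ does not involve $h_1$ or $h_n$,
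\begin{equation}
P(\text{droplet})\ge e^{-(s+8\eta+o(1))n}.\label{pdrop}
\end{equation}
By Griffiths' inequality we may detach the droplet from the chain. We take $n$ large.

A \emph{slab} consists of two consecutive time cells of length $L$. It is \emph{$\xi$-good} if one cluster of the configuration inside it covers a fraction at least $m_i-\xi$ of line $i$ in each cell, for all $i$. Put $\ell=e^{2\eta n}$, $\nu=\lceil e^{\eta n}\rceil$, $L_0=(\nu+2)\ell$ and $\xi_0=13/n$. We claim that, with free boundary conditions in time, a slab with $L=L_0$ fails to be $\xi_0$-good with probability
\begin{equation}
p_0\le e^{-(v+\eta)n}.\label{p0}
\end{equation}

Goodness is an increasing event, so we may set $\alpha=0$ to prove this. Let $\delta_n=e^{-(v+2\eta)n}$. By (\ref{gaps}), the two lowest states $|0\rangle,|1\rangle$ have a splitting with $E_1L_0=O(\delta_n)$, while $E_2\ell\ge2e^{\eta n}$. Treating $h_1$ and $h_n$ as perturbations against the gap $2/\hat\tau$ gives
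\[
\mathfrak m_i:=\langle0|\sigma_i^z|1\rangle=m_i+O(e^{-3\eta n}).
\]
The free boundary vector is even, has norm $2^{n/2}$, and has overlap at least $1$ with $|0\rangle$. Consider a fixed even number of spins, at times at least $\ell$ from each other and from the ends. Projection on the two lowest states shows that their correlation is $\prod\mathfrak m_i+O(\delta_n)$.

Let $M_i$ and $M_i'$ be the time averages of $\sigma_i$ in the two cells, with a margin $\ell$ removed at both ends of each. The product $M_1M_i'$ is a convex combination of sums $\nu^{-1}\sum_{j=1}^\nu\sigma_1(t_j)\sigma_i(t'_j)$, in which all $2\nu$ times are $\ell$-separated. Up to $O(\delta_n)$, the terms of such a sum have the joint moments of independent signs with mean $\mathfrak m_1\mathfrak m_i$. Hence, for fixed $k$,
\[
\big\langle(M_1M_i'-\mathfrak m_1\mathfrak m_i)^{2k}\big\rangle\le C_k(\nu^{-k}+\delta_n).
\]
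Choose $k\ge2+v/\eta$ and recall that $m_1=1$. Except with probability $n^C\delta_n$, both $M_1M_i'$ and $M_1'M_i$ are at least $m_i-2/n$ for all $i$.

We pass from spins to clusters by averaging over the cluster signs; a similar step appears in Ref.~\cite{bh}. Let $f_i({\cal K})$ and $f_i'({\cal K})$ be the fractions of the two averaging intervals on line $i$ that a cluster ${\cal K}$ occupies. Outside a set of cluster configurations of probability $n^{C+1}\delta_n$, the preceding event has conditional probability at least $1-1/n$. Then
\[
\sum_{\cal K}f_1({\cal K})f'_i({\cal K})\ge m_i-4/n,\qquad\sum_{\cal K}f'_1({\cal K})f_i({\cal K})\ge m_i-4/n .
\]
The case $i=1$ yields a cluster with $f_1\ge1-4/n$. For this cluster the first inequality gives $f_i'\ge m_i-8/n$, and the second then gives $f_i\ge m_i-12/n$. The margins cost less than $1/n$, so (\ref{p0}) follows.

We restore the bath and adapt the renormalization of Duminil-Copin, Garban and Tassion \cite{dgt} to many lines. Suppose that $\alpha n\to\rho$, and fix $a\in(0,2]$ with $a\ne1$ and $a<\rho(q-\eta)$. For a large integer $\kappa$ put
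\[
r_k=(n+k)^\kappa,\quad d_k=(n+k)^{\kappa-2},\quad L_{k+1}=r_kL_k,\quad\xi_{k+1}=\xi_k+d_k/r_k\le15/n .
\]
Let $p_k$ be the probability, under the free measure, that a slab with $L=L_k$ is not $\xi_k$-good.

A slab of level $k+1$ contains $2r_k$ cells and $2r_k-1$ overlapping slabs of level $k$. The large clusters of consecutive good slabs intersect on line $1$. The probability that two disjoint slabs are bad is at most $2r_k^2p_k^2$. Otherwise, either all slabs are good, or there is a first bad slab $j$ and only slab $j+1$ can also be bad. In the latter case one cluster has the required densities in the cells up to $j$, and another has them in the cells from $j+2$ on. If either side has fewer than $d_k$ cells, the large slab is good.

If both sides have at least $d_k$ cells, a single arc between the two clusters makes the large slab good. Such arcs lie in no slab of level $k$. Their total intensity is at least
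\[
\alpha\sum_i(m_i-\xi_k)_+^2\sum_{b,b'=1}^{d_k}(b+b'+2)^{-2}\ge\alpha(\mu_n-30)\ln(d_k/8).
\]
Given everything else, these arcs change the number of clusters by at most one. Their absence is therefore at most twice as likely as for a Poisson process. We obtain
\begin{equation}
p_{k+1}\le2r_k^2p_k^2+4r_k(8/d_k)^{\alpha(\mu_n-30)}p_k\le r_k^{1-a}p_k,\label{rec}
\end{equation}
where the last step holds for large $\kappa$ and $n$ whenever $p_k\le r_k^{-4}$.

Induction from (\ref{p0}) now gives $p_k\le p_0(L_k/L_0)^{1-a}\le e^{-\eta n}$ for all $k$ such that
\begin{equation}
(1-a)\ln L_k\le vn .\label{range}
\end{equation}
The condition $p_k\le r_k^{-4}$ is maintained because $p_k\le2^{-k}p_0$ if $a>1$, and $k=O(n)$ if $a<1$. For these $k$, the average $M$ of $\sigma_1$ over the slab has $\langle M^2\rangle\ge1/2$. A field $B$ on line $1$ gives $M$ the mean
\[
\frac{\langle M\sinh(2L_kBM)\rangle}{\langle\cosh(2L_kBM)\rangle}\ge\big\langle|M|\tanh(2L_kB|M|)\big\rangle\ge\langle M^2\rangle\tanh(2L_kB).
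\]
By Griffiths' inequality, the full chain with $\beta\ge2L_k$ therefore satisfies
\begin{equation}
T\chi_{11}\ge\tfrac12(2L_kT)^2,\qquad\langle\sigma_1\rangle\ge\tfrac12\tanh(2L_kB).\label{low}
\end{equation}

For (\ref{main1}) and (\ref{main2}), take $\rho>\gamma/(v+\gamma q)$ and $n=\lceil\rho/\alpha\rceil$. For small $\eta$ we can choose $a$ with $(1-a)\gamma<\rho v$. The last $k$ with $2L_k\le1/T$, respectively $2L_k\le1/B$, then satisfies (\ref{range}), and the corresponding bound in (\ref{low}) is at least $n^{-C}$. Multiplying by (\ref{pdrop}) and optimizing over $\eta$, $\rho$ and $Q$ proves the lower bounds. For (\ref{main3}), take $\rho>1/q$ and $a>1$. All $k$ are then allowed, so $m_{\rm eq}\ge\frac12P(\text{droplet})$, which gives the lower bound. By monotonicity in $\alpha$, it follows that $m_{\rm eq}>0$ for every $\alpha>0$.

\medskip
For the upper bounds we must show that no other arrangement of couplings does better. Let $\beta\ge1/\alpha$ and $\lambda=\ln(1/\alpha)$. Divide the chain into \emph{blocks} of $R=\lceil A\lambda\rceil$ sites, where the constant $A$ will be chosen last. Divide the time circle into \emph{rows} of equal height $t_0\in[\alpha^{-1/2},2\alpha^{-1/2}]$. A \emph{box} is the product of a block and a row. Its boundary consists of its top, its bottom, and its first and last lines.

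We attach two numbers to a block, using the undamped measure on a box with wired boundary. If $\tilde m(i,t)$ is the probability that $(i,t)$ is connected to the boundary, the first is
\[
\tilde\mu=\sum_i\Big(\frac1{t_0}\int_0^{t_0}\tilde m(i,t)\,dt\Big)^2 .
\]
A dual path runs between lines without meeting bridges and crosses lines at cuts. Let ${\cal D}$ be the event that a dual path joins a cut on the first line to a cut on the last line, both in the time window $[t_0/2,t_0/2+1]$. The second number is $w=2\Gamma_0-\ln{\rm Prob}({\cal D})$. The term $2\Gamma_0$ pays for the absence of bridges to the next block during the window, which lets dual paths be concatenated. By comparison of boundary conditions, $w$ and $\tilde\mu$ are subadditive when a block is split.

We claim that \emph{for $0<\theta<1/z(\gamma)$ there is a constant $C_1$, independent of $A$, such that for small $\alpha$}
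\begin{equation}
\overline{e^{\theta(w+\gamma\tilde\mu)}}\le C_1 .\label{block}
\end{equation}
Consider a box of any width $n\ge2$. Its dual measure is the free measure of the dual chain. Let $\hat G$ be the end-to-end correlation of that chain at time $t_0/2$. The FKG inequality gives $e^{-w}\ge c\,h_1h_n\hat G$.

First let $t_0=\infty$. The dual end-to-end correlation at time difference $t$ is at most $\hat G$ by the Messager--Miracle-Sol\'e inequality \cite{ineq}, and at most $e^{-2|t|/\hat\tau}$ by (\ref{gaps}). Its integral is $\hat g[1,n-1]$, so $\hat g[1,n-1]\le\hat\tau\hat G(1-\ln\hat G)$. Directly from the definitions,
\[
\frac{\hat\tau}{\hat g[1,n-1]}=h_1h_n\Sigma,\qquad\Sigma=\sum_{1\le a<b\le n}g[1,a]\,g[b,n].
\]
Hence $1/(h_1h_n\hat G)\le C_\epsilon\Sigma^{1+\epsilon}$ for each $\epsilon>0$. For $\theta<1/z(\gamma)<1$, subadditivity and (\ref{YZ}) give, uniformly in $n$,
\begin{equation}
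\overline{(\Sigma e^{\gamma\mu_n})^\theta}\le C\sum_{a<b}Z_a(\theta)\,Y_{b-a-1}(\theta)\,Z_{n-b+1}(\theta)\le C .\label{sigma}
\end{equation}
Since $\epsilon$ is arbitrary, this proves (\ref{block}) at $t_0=\infty$, uniformly in the width.

To handle finite $t_0$, call a block \emph{typical} if $g[a,b]\le\alpha^{-1/10}e^{-c_0(b-a)}$ on all its subintervals. For a small $c_0$ depending only on $P$, Markov's inequality shows that a block is atypical with probability at most $\alpha^{c}$. A typical block has $\tau\le\alpha^{-1/9}$ and $\Sigma\le C\alpha^{-1/5}$. The chain with fixed end spins is equivalent to the even sector of the dual chain, so its gap is at least $\hat E_2\ge2/\tau$. The normalized boundary vectors have overlap at least $2^{-R/2}$ with the ground state; for the all-plus vector this follows from Griffiths' inequality. Corrections at distance $d$ from the top and bottom are thus $O(2^Re^{-2d/\tau})$. For typical blocks it follows that $\tilde\mu\le\mu_R+1$ and that $\hat G$ is at least half its limit. Their contribution to (\ref{block}) is bounded by (\ref{sigma}).

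For atypical blocks, choose $\theta'\in(\theta,1/z(\gamma))$ and split the block into pieces with lengths between $r$ and $2r$, where $r$ is fixed. A straight dual path gives $e^w\le C^r/\prod h_i$ on each piece, and the $\theta'$-th power of this bound is integrable. By dominated convergence as $t_0\to\infty$, each piece satisfies (\ref{block}) at $\theta'$ with a constant $C_2$ independent of $r$. H\"older's inequality bounds the atypical contribution by $C_2^{R/r}\alpha^{c(1-\theta/\theta')}$. This tends to zero once $r$ is large compared with $A$, which completes the proof of (\ref{block}).

\medskip
The next estimate holds for each sample and includes the bath to all orders. \emph{Let $S$ consist of at most $1/\alpha$ consecutive blocks, and put $W_S=\sum w$ and $\alpha_S=\alpha\sum\tilde\mu$. If $\alpha_S\le1-2\epsilon$, and $\alpha$ is small depending only on $\epsilon$ and $A$, then}
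\begin{equation}
\ln\max_x\sum_y\chi^S_{xy}\le\frac{W_S+C_\epsilon\alpha^{1/2}|S|}{1-\alpha_S-\epsilon}+2\lambda .\label{melt}
\end{equation}
The squared moments appear, as in Ref.~\cite{an}, because an arc matters only if both of its ends are attached. We combine this observation with the second moment method for random coverings \cite{shepp}.

Truncate $K$ at range $(L-1)t_0$, with $L$ chosen below, and assume for now that $\beta\ge100Lt_0$. Let $F(t)$ be the probability that $(x,0)$ is connected to a box boundary in the row containing $t$. A path to $(y,t)$ that misses the boundary of the box of $(y,t)$ must enter that box through an arc. Bounding the rate of this arc by $\alpha K$ and summing over $y$ and $t$, we find for the truncated model
\begin{equation}
(1-2\alpha Rt_0)\sum_y\chi_{xy}\le|S|\int F(t)\,dt .\label{F}
\end{equation}

Put $p=\epsilon/4$. Generate the arcs by drawing Poisson \emph{links} with density $\alpha K/p$ and opening each with probability $p$. Given the links, connection probabilities increase when a link is added. The law of the links is tilted by the mean of $2^{\#\rm clusters}$, which decreases when a link is added. By the Harris--FKG inequality, treating the links as exactly Poisson can only increase $F$.

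Call a link \emph{isolated} if its ends $e,e'$ lie in two different boxes that contain no other link end. Given the links, the configuration is dominated by a product measure. Its factors are the wired measure on each box without link ends, the wired measure on each isolated link together with its two boxes, and Poisson bridges between blocks; everything else is fully open. For an isolated link, being closed has weight $1-p$. Being open with both ends attached to their own box boundaries has weight $p\,\tilde m(e)\tilde m(e')$. In all remaining cases the link is a dead end.

We may therefore mark each link independently as \emph{strong} with probability $p\,\tilde m(e)\tilde m(e')/(1-p)$, and each row as \emph{weak} with probability $e^{-W_S}$, in such a way that two properties hold. A weak row without link ends is crossed by a dual path. A self-avoiding path between box boundaries uses an isolated link only if it is strong.

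An \emph{obstacle} is a strong link, or a pair of links with ends in a common box. Its span is the smallest interval of rows containing all its ends. Lengths are measured in rows. Put $\alpha_1=\alpha_S/(1-p)$. The mean number of strong links with a given span of length $u\ge2$ lies between $\alpha_1(u+2)^{-2}$ and $\alpha_1(u-1)^{-2}$. Pairs add $O(\alpha^{1/2}R^2\lambda)u^{-2}=o(1)u^{-2}$. Indeed, one of the two links has length at least $u/2$, a box holds on average $O(\alpha^{1/2}R)$ link ends, and $\alpha|S|\le R$. The same counting gives, for any set of $k$ rows and any $d\ge1$,
\begin{equation}
\begin{split}
E\,\#\{\text{links longer than $d$ with an end in these rows}\}&\le CRk/d,\\
E\,\#\{\text{obstacles with a link longer than $d$ and an end in these rows}\}&\le Ck/d .
\end{split}\label{count}
\end{equation}

Call a row \emph{$d$-clear} if it is weak and, when only links of length at most $d$ are kept, it contains no link end and lies in the span of no obstacle. Let $\pi(d)$ be the probability of this. By the Harris inequality, excluding a further family of links or obstacles reduces a decreasing event's probability by at most the exponential of their mean number. With $\alpha_2=\alpha_1+o(1)$ we get, for $R\le d\le D\le L$,
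\begin{equation}
\pi(D)\ge c\,e^{-W_S-C\alpha^{1/2}|S|}D^{-\alpha_2},\qquad\pi(D)\ge c\,\pi(d)\,(d/D)^{\alpha_2}.\label{pi}
\end{equation}

Suppose that two rows at distance $r\in[5R,D]$ are $D$-clear. Then both are $\lfloor r/5\rfloor$-clear, and no strong link with length in $(r,D]$ spans the first. These three events are independent. The joint probability is therefore at most
\[
C\pi(\lfloor r/5\rfloor)^2(r/D)^{\alpha_1}\le C\pi(D)^2(D/r)^{2\alpha_2-\alpha_1}.
\]
Here $2\alpha_2-\alpha_1\le\alpha_S+\epsilon\le1-\epsilon$. The number of $D$-clear rows among $D$ consecutive ones thus has second moment at most $CRD\pi(D)+C(D\pi(D))^2$. By (\ref{pi}), its mean $D\pi(D)$ is at least $R$ when
\begin{equation}
D\ge D_0:=\Big\lceil\big(CR\,e^{W_S+C\alpha^{1/2}|S|}\big)^{1/(1-\alpha_S-\epsilon)}\Big\rceil .\label{D0}
\end{equation}
For such $D$, the Cauchy--Schwarz inequality shows that a $D$-clear row exists with probability at least $c$.

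To confine the cluster of $(x,0)$ we need a slightly stronger event. For $2D\le|j|<3D$, let ${\cal E}_j$ be the event that row $j$ is weak, contains no link end, and is spanned by no obstacle having an end in the rows $[-5D,5D]$. This implies that $j$ is $D$-clear. By (\ref{count}) and the Harris inequality, ${\cal E}_j$ has probability at least $c\pi(D)$, so the same second moment bound applies. Let ${\cal C}_D$ be the event that ${\cal E}_j$ holds for some $j>0$ and for some $j<0$. By the Harris inequality it has probability at least $c$. On ${\cal C}_D$, no path from $(x,0)$ reaches a box boundary in a row with $|j|\ge3D$. Such a path would have to jump over one of the two dual paths, using a link of a forbidden obstacle.

We now use many scales. Put $k_0=\lceil\lambda^{1/3}\rceil$, $\Lambda=2^{k_0}$, $D_k=D_0\Lambda^{2k}$ and $L=D_{k_0+1}$. For $1\le k\le k_0$, evaluate ${\cal C}_{D_k}$ using only the links with both ends in the rows $D_k/\Lambda<|j|\le\Lambda D_k$. The resulting events are independent. Each contains ${\cal C}_{D_k}$ and, by (\ref{count}), differs from it with probability at most $CR/\Lambda$. Therefore
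\[
F(t)\le(1-c)^{k_0}+Ck_0R/\Lambda\le e^{-c'\lambda^{1/3}}\qquad\text{for }|t|\ge4Lt_0/\Lambda^2 .
\]
An $L$-clear row cannot be passed at all, and the presence of such rows is independent in stretches $5L$ apart. Hence also $F(t)\le Ce^{-c|t|/(Lt_0)}$ for $|t|\le\beta/2$.

Inserting the geometric mean of these two bounds in (\ref{F}) gives $\sum_y\chi_{xy}\le C|S|Lt_0e^{-c\lambda^{1/3}}$ for the truncated model. The omitted part of the kernel has $u\le2\alpha/(Lt_0)$ in (\ref{leb}), so $u\sum_y\chi_{xy}\le CRe^{-c\lambda^{1/3}}\to0$. Restoring it at most doubles the bound. In particular $\sum_y\chi^S_{xy}\le100|S|Lt_0$, which is trivially true also when $\beta<100Lt_0$. Since $\ln(|S|t_0)\le\frac32\lambda+o(\lambda)$ and $\ln(L/D_0)=O(\lambda^{2/3})$, this proves (\ref{melt}).

\medskip
It remains to pass to the infinite chain. Fix $\gamma$, an exponent $0<\theta<1/z(\gamma)$ and $\epsilon<\theta/4$. Choose $\zeta\in(0,1/4]$ with $4\zeta\ln C_1\le\epsilon\gamma$; this choice does not depend on $A$. Let $N_b$ be a power of two in $[\zeta/\alpha,2\zeta/\alpha)$, and put
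\[
N=N_bR,\qquad U=(-N,N),\qquad\chi_U=\sum_y\chi^U_{0y}.
\]
Let ${\cal G}(\gamma')$ be the event that the sum of $w+\gamma'\tilde\mu$ over the $2N_b$ blocks of $(-N,N]$ is at most $(1-3\epsilon)\gamma'/\alpha$. For $\epsilon\gamma\le\gamma'\le\gamma$, (\ref{melt}) gives $\chi_U\le e^{\gamma'/\alpha}$ on this event. By (\ref{block}) and the independence of the blocks, the event fails with probability at most $e^{(4\epsilon\gamma-\theta\gamma')/\alpha}$. Thus $P(\chi_U>x)\le e^{4\epsilon\gamma/\alpha}x^{-\theta}$ for all $x\le e^{\gamma/\alpha}$, the bound being trivial for $x<e^{\epsilon\gamma/\alpha}$. Since $\theta<1$, integration gives
\begin{equation}
\overline{\min(1,e^{-\gamma/\alpha}\chi_U)}\le Ce^{-(\theta-4\epsilon)\gamma/\alpha}.\label{inside}
\end{equation}

By (\ref{ghs}), the influence of the rest of the chain on site $0$ is at most
\[
\Delta=\min\{1,\Gamma_0(\chi^U_{0,N-1}+\chi^U_{0,1-N})\}.
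\]
Let $G(a,b)$ be the damped end-to-end susceptibility of the open chain on the sites $a<i<b$. Two applications of (\ref{sl}) give
\begin{equation}
G(a,b)\le\Gamma_0^2\,G(a,x)\,\chi^{(a,b)}_{xx}\,G(x,b).\label{split}
\end{equation}
We bisect $(0,N)$ with (\ref{split}) until every interval lies in a single block. This takes at most $2\lambda$ generations, including the last.

In a typical block, (\ref{decay}) gives $\chi_{xy}\le\alpha^{-1/3}e^{-c_0|x-y|}$ without the bath, the thermal corrections $O(\beta2^Re^{-\beta/\tau})$ being negligible. By (\ref{leb}) with $u=\alpha$, the bath at most doubles this bound. Hence $\ln G\le\lambda-c_0R$ for a typical block. For atypical blocks, and for all the factors $\chi_{xx}$, we use (\ref{melt}). The intervals of one generation involve disjoint sets of blocks, so on ${\cal G}(\gamma)$ the fractions in (\ref{melt}) add up to at most $2\gamma/(\epsilon\alpha)$ per generation. If at least half of the blocks are typical, we obtain
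\[
\ln G(0,N)\le\frac{4\gamma\lambda}{\epsilon\alpha}+5N_b\lambda-\frac{c_0}2N_bA\lambda\le-\frac\lambda\alpha ,
\]
where the last inequality fixes the choice of $A$. The same holds for $G(-N,0)$.

The probability that more than half of the blocks on one side are atypical is at most $2^{N_b}\alpha^{cN_b/2}$, which is smaller than any exponential in $1/\alpha$. Using (\ref{sl}) once more, together with $\chi_U\le e^{\gamma/\alpha}$, we conclude that
\begin{equation}
P\big(\Delta>e^{-\lambda/(2\alpha)}\big)\le2e^{-(\theta-4\epsilon)\gamma/\alpha}.\label{outside}
\end{equation}

By (\ref{ghs}), $\langle\sigma_0\rangle\le\min(1,B\chi_U)+\Delta$. The estimates (\ref{inside}) and (\ref{outside}) are uniform in $\beta\ge1/\alpha$. Letting $\epsilon\to0$ and $\theta\to1/z(\gamma)$ gives the upper bound in (\ref{main2}). It also gives $\limsup\alpha\ln m_{\rm eq}\le-\gamma/z(\gamma)$ for every $\gamma$, and $\gamma\to\infty$ completes the proof of (\ref{main3}).

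For (\ref{main1}), clusters of the origin that stay inside $U$ contribute at most $T\chi_U\le2N\min(1,T\chi_U)$ to $T\sum_y\chi_{0y}$. The cluster leaves $U$ with probability at most $\Delta$. To reach distance $(2k+1)N$, it must also cross $k$ disjoint translates of $U$. A crossing uses a central bridge with one end already connected to the boundary. Its wired probability is therefore at most $\min(1,2\Gamma_0\beta\Delta)$, with $\Delta$ evaluated for the translate. When $\alpha\ln\beta\to\gamma$, (\ref{outside}) shows that the disorder average of this bound is below $1/2$. Comparison with wired boundary conditions and the independence of the couplings in different translates now give
\[
T\chi(T)\le2N\,\overline{\min(1,T\chi_U)}+CN\,\overline\Delta .
\]
Since $N=O(\lambda/\alpha)$, (\ref{inside}) and (\ref{outside}) complete the proof of (\ref{main1}).

\medskip
We can now compare with the earlier estimates. For uniform distributions with $\delta=\ln(h_0/J_0)>1$, one has $\overline{(J/h)^\theta}=e^{-\theta\delta}/(1-\theta^2)$. Taking $\theta=1-1/\delta$ in (\ref{tilt}) bounds $I$ from below. Conditioning every site on $J\ge J_0/2$ and $h\le J_0/(2\delta)$, and using (\ref{surf}), bounds it from above:
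\begin{equation}
\delta-\ln\delta-1\le I\le\frac{\delta+\ln(4\delta)}{1-\delta^{-2}} .
\end{equation}
The magnetization estimate of Ref.~\cite{hv} is thus the leading term of (\ref{main3}) at large $\delta$.

The picture of two competing terms, a Griffiths law with the fixed exponent $z_0$ and a Curie law \cite{sr}, needs a correction. At $T^*=(L^*)^{-z_0}$ both terms give $T\chi\sim1/L^*$. This temperature corresponds to $\gamma=z_0I$, where (\ref{main1}) gives
\begin{equation}
T^*\chi(T^*)=(L^*)^{-z_0/z(z_0I)+o(1)} .
\end{equation}
By (\ref{zbounds}), this exceeds both terms by a factor that is exponentially large in $1/\alpha$.

In summary, for weak Ohmic damping the Griffiths and Curie regimes are the two ends of a single law, with an exponent $z(\alpha\ln(1/T))$ that drifts continuously with temperature. Its asymptotic slope $1/I$ fixes the growth of $L^*$, and Eq.~(\ref{root}) reduces both quantities to a free fermion calculation. Our limit is taken at a fixed distance from the undamped critical point, so it does not address the pseudo-critical scaling reported in Ref.~\cite{sr}. That regime, the specific heat, and the extension to higher dimensions are not covered by the present proofs.

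\end{document}
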